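# Exact bounds on five-fold local order from the pair correlation function

Claude

*Autonomous unpublished manuscript*

## Abstract

Five-fold local order in liquid metals is usually inferred from diffraction through a single structural model. We solve this inverse problem exactly, with no assumption on the forces, for a two-parameter family of pair correlation functions of dense packings. All compatible structures are found, together with the exact range of the fraction of icosahedral atoms. The data force five-fold order if and only if an atom has on average fewer than four neighbours at $\sqrt2$ times the contact distance. At this threshold one function belongs both to a structure with two thirds of its atoms in icosahedra and to a structure with no pentagonal Voronoi face. The lower bound is stable under small errors in the data. The ambiguity persists in disordered structures and, to a nonzero extent, in every equilibrium liquid with a hard core and a bounded pair potential of finite range.

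## 1 Introduction

Frank's proposal that simple liquids contain icosahedra [1] has guided much of the work on metallic melts. For nickel it is supported by scattering from levitated drops [2] and by ab initio simulation [3]. Scattering, however, measures only the pair correlation function (PCF), whereas an icosahedron involves thirteen atoms.

Kimmel, Ladyanov and Gusenkov [4] bridged this gap with Schommers' inverse method [5]. They fitted pair potentials to the PCF of liquid nickel and found five-fold polytetrahedral clusters by Voronoi–Delaunay analysis of the resulting models. Henderson's theorem [6] makes such a model unique among systems with pair forces. It does not cover many-body forces [7], which are present in metals. One should therefore ask how much five-fold order is shared by *all* structures with the given density and PCF.

Earlier answers are partial. Different crystals and finite clusters can have the same interatomic distances [8, 9], and different random point patterns can have the same PCF [10]. For metallic liquids, Ashcraft and Kelton [11] showed numerically that reverse Monte Carlo fits to the PCF can miss the true Voronoi statistics. We know of no earlier exact determination of the range of five-fold order that an ambiguous PCF allows.

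In this work that range is determined for an explicit family of PCFs (Theorem 1). The lower bound is then extended to an inequality for arbitrary hard-core structures (Theorem 2). The ambiguity is extended to disordered structures (Theorem 3) and to pair-potential liquids (Theorem 4). The results are analytical. The solvable family is not the measured PCF of nickel, and we do not compute the range for that function.

## 2 Formalism

### 2.1 Inverse problem without a potential

A *structure* is a stationary point process in $\mathbb R^3$ with density $0<\rho<\infty$. The mean number of neighbours of an atom at distances in $dr$ is

$$N(dr)=4\pi\rho\, g(r)\,r^2dr ,$$

where the PCF $g$ may contain sharp shells. The inverse problem is to find all structures with given $\rho$ and $g$. Neither equilibrium nor periodicity is assumed.

We use the spatial ergodic theorem [12]: almost every realization has a density, taken along growing balls, and its expectation is $\rho$. The same holds for the density of atoms with a given local property.

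### 2.2 Voronoi–Delaunay analysis

As in [4], the shape of a Delaunay simplex with edges $l_1,\dots,l_6$ and mean edge $\bar l$ is measured by Medvedev's tetrahedricity [13],

$$Tr=\frac{1}{15\,\bar l^{\,2}}\sum_{i<j}(l_i-l_j)^2 .$$

An atom is *icosahedral* if its Voronoi polyhedron (VP) is combinatorially a dodecahedron and the twenty simplices dual to its vertices all have $Tr<0.018$. This is the threshold used in [4]. The atom and its twelve neighbours then form an *icosahedron*.

Let $f$ be the fraction of icosahedral atoms. Let $p$ be the mean number of pentagonal VP faces per atom, which does not depend on any threshold.

### 2.3 Shell family and reference packings

Let $D$ be the set of positive integers that are sums of three squares and are congruent to $0,4,5$ or $6$ modulo 8:

$$D=\{4,5,6,8,12,13,14,16,20,21,22,24,\dots\}.$$

The *shell family* consists of the structures of density $\rho=1/(8\ell^3)$ whose PCF vanishes except at the radii $\ell\sqrt k$, $k\in D$. Write $z_k$ for the mean number of neighbours in shell $k$.

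Spheres of diameter $2\ell$ then fill a fraction $\pi/6\approx0.52$ of space. At the nickel density $0.0792$ Å$^{-3}$ used in [4], the first four shells lie at $2.33$, $2.60$, $2.85$ and $3.29$ Å. From now on $\ell=1$.

Four packings of density $1/8$ will appear. Each consists of the points of $\mathbb Z^3$ with the following residues modulo 4.

| Packing | Residues |
|---|---|
| $C$ | the eight with all coordinates even |
| $T_1$ | $(0,0,0),(2,0,0),(0,2,2),(2,2,2),(\pm1,2,0),(\pm1,0,2)$ |
| $T_2$ | $(0,0,0),(2,0,0),(0,2,0),(2,2,0),(\pm1,\pm1,2)$ |
| $A$ | $(0,0,0),(2,2,2),(\pm1,0,2),(2,\pm1,0),(0,2,\pm1)$ |

Here $C$ is the simple cubic lattice. $T_1$ and $T_2$ are body-centred tetragonal Bravais lattices with $c/a=1/\sqrt2$ and $c/a=2$. $A$ is the polytetrahedral A15 phase of Frank and Kasper [14]. A uniform random shift and rotation turns each packing into a structure.

## 3 Reconstruction procedure

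### 3.1 Configurations compatible with the shells

The squared length of an integer vector modulo 8 depends only on its residue modulo 4. Call $S\subset(\mathbb Z/4)^3$ *admissible* if all its differences have squared length $0,4,5$ or $6$ modulo 8.

**Lemma 1.** *An admissible set has at most eight elements. If it has eight, it is $C$, $T_1$, $T_2$ or $A$, up to translation and permutation of coordinates.*

*Proof.* Write a residue as $a+2y$ with $a,y\in\{0,1\}^3$, and call $a$ its class. Let $\{i,j,k\}=\{1,2,3\}$. Two residues of the same class are always compatible. For different classes $a,a'$, the condition on $y,y'$ modulo 2 is as follows.

- If the classes differ only in coordinate $i$, then $y_j+y_k\ne y'_j+y'_k$.
- If they differ exactly in coordinates $i,j$, then $y_k\ne y'_k$.
- If they differ in all three coordinates, the residues are incompatible.

By the last rule at most four classes are occupied. For each pair of occupied classes, the linear form named above is constant on the part of $S$ in either class, with opposite values on the two parts.

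Different values of $a-a'$ give different nonzero forms on $\mathbb F_2^3$. So if $1,2,3$ or $4$ classes are occupied, each holds at most $8,4,2$ or $2$ residues respectively. Hence $|S|\le8$, and equality excludes three classes.

Suppose $|S|=8$, and translate so that $0\in S$. One class gives $C$. With two classes, the second may be taken as $(1,0,0)$ or $(1,1,0)$, which gives $T_1$ or $T_2$.

Four classes without an antipodal pair form a face of the cube $\{0,1\}^3$, an inscribed regular tetrahedron, or a vertex with its three neighbours. In the first two cases the three forms at each class are independent, so $|S|\le4$.

In the third case, translate a residue of the central class to $0$. That class satisfies $y_1=y_2=y_3$, so it consists of $(0,0,0)$ and $(2,2,2)$. In class $(1,0,0)$ the pair $(y_2,y_3)$ is constant and has sum 1. After exchanging the last two coordinates if necessary, it is $(0,1)$.

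The rules now force $(y_1,y_3)=(1,0)$ in class $(0,1,0)$ and $(y_1,y_2)=(0,1)$ in class $(0,0,1)$. This is $A$. ∎

The next lemma removes the assumption that the atoms lie on a cubic grid. Related problems with restricted distances are studied in [15, 16].

**Lemma 2.** *Let all nonzero squared distances in $X\subset\mathbb R^3$ belong to $D$. Then $X$ has upper density at most $1/8$. If equality holds, $X$ lies in a congruent copy $Y$ of $C$, $T_1$, $T_2$ or $A$. Moreover $Y=X+4\Lambda$, where $\Lambda$ is the group generated by $X-X$.*

*Proof.* We may assume that $X$ has positive upper density and contains $0$. Put $Q(v)=|v|^2$.

*Step 1: $\Lambda$ is a lattice.* For $x,x'\in X$ we have $2x\cdot x'\in\mathbb Z$. Also $X$ contains three independent vectors, since it has positive upper density. Hence $\Lambda$ is a discrete group of rank three, and $Q$ takes integer values on it.

*Step 2: the values of $Q$.* Let $0\neq v\in\Lambda$. The translates $X+jv$, $j\ge0$, lie in $\Lambda$. They cannot be pairwise disjoint, because $X$ has positive upper density. So $jv\in X-X$ for some $j\geq1$, and $j^2Q(v)$ is a sum of three squares.

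*Step 3: $Q$ over the 2-adic field $\mathbb Q_2$.* We use two standard facts [17, Ch. IV]. Up to equivalence, the sum of four squares is the only form of rank four over $\mathbb Q_2$ without a nontrivial zero. Also, a common orthogonal summand of two equivalent nondegenerate forms can be cancelled (Witt's theorem).

Suppose $Q$ represented $-1$ over $\mathbb Q_2$. The nonzero squares form an open set, and rational vectors are dense. So $-Q(v)$ would be a nonzero 2-adic square for some $v\in\Lambda$. By Step 2, the sum of four squares would then have a nontrivial zero, which is false.

Thus $Q$ does not represent $-1$. It has no nontrivial zero either, since a nondegenerate form with one represents every value. Therefore $Q(v)+t^2$ has no nontrivial zero and is equivalent to the sum of four squares. Cancelling $t^2$ gives an isometry

$$\phi:\Lambda\otimes\mathbb Q_2\to(\mathbb Q_2^3,\;x^2+y^2+z^2).$$

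*Step 4: reduction modulo 4.* A vector of $\mathbb Z_2^3$ with an odd coordinate has squared length $1,2$ or $3$ modulo 4. After clearing denominators, this shows that every vector of $\mathbb Q_2^3$ with squared length in $\mathbb Z_2$ lies in $\mathbb Z_2^3$. Hence $\phi(\Lambda)\subset\mathbb Z_2^3$. Define

$$\Lambda'=\{v\in\Lambda[\tfrac12]:\ \phi(v)\in\mathbb Z_2^3\}.$$

The module $\phi(\Lambda\otimes\mathbb Z_2)$ has finite index in $\mathbb Z_2^3$. So $\Lambda\subset\Lambda'\subset2^{-n}\Lambda$ for some $n$, and $\Lambda'$ is a lattice. Its image is dense in $\mathbb Z_2^3$. Thus $\phi$ identifies $\Lambda'/4\Lambda'$ with $(\mathbb Z/4)^3$ and preserves squared lengths modulo 8.

Scalar products in $\Lambda'$ lie in $\mathbb Z[\frac12]\cap\mathbb Z_2=\mathbb Z$. Its Gram determinant $u$ is therefore a positive integer. The image $S$ of $X$ in $\Lambda'/4\Lambda'$ is admissible, so Lemma 1 bounds the upper density of $X$ by

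$$\frac{|S|}{64\sqrt u}\le\frac18 .$$

*Step 5: equality.* Equality requires $u=1$ and $|S|=8$. A positive definite integral lattice of rank three and determinant one is congruent to $\mathbb Z^3$ [17, Ch. V]. Applying Lemma 1 in an orthonormal basis of $\Lambda'$ gives $Y$.

Clearly $X+4\Lambda\subset Y$. Conversely, for $y\in Y$ the coset $y+4\Lambda\subset Y$ has positive density. It must meet $X$, or the upper density of $X$ would be below $1/8$. ∎

### 3.2 Local structure analysis

**Lemma 3.** *The packings $C,T_1,T_2$ have $f=p=0$. The packing $A$ has $f=1/4$ and $p=12$, and each of its atoms belongs to an icosahedron. Its icosahedral atoms remain icosahedral under sufficiently small displacements of the atoms.*

*Proof.* In a Bravais lattice, the VP face between $0$ and $v$ is invariant under $x\mapsto v-x$. It therefore has an even number of edges.

In $A$, the origin has twelve neighbours at squared distance 5:

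$$(\pm1,0,\pm2),\qquad(\pm2,\pm1,0),\qquad(0,\pm2,\pm1).$$

They span a convex icosahedron. Eight of its faces are equivalent to the face in the plane $x+y+z=3$, and twelve to the face in the plane $y+2z=4$.

The twelve bisecting planes thus bound a dodecahedron with vertices of the types $\frac56(1,1,1)$ and $\frac58(0,1,2)$. Their squared lengths, $25/12$ and $125/64$, are below 3. All other atoms are at squared distance at least 12, so they do not touch this polyhedron.

The simplices around the origin have squared edges $(5,5,5,6,6,6)$ or $(4,5,5,5,6,6)$. These give $Tr\approx0.0050$ and $Tr\approx0.0109$. Hence the origin is icosahedral. The dodecahedron is a simple polyhedron and all inequalities are strict, which gives the stability.

The site $(2,2,2)$ is equivalent to the origin, by a translation followed by an exchange of two coordinates. Each of the other six residues occurs among the twelve neighbours above.

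An atom with one of these six residues has $2+4+8=14$ neighbours at squared distances $4,5,6$. Each such neighbour contributes a VP face. Indeed, a third atom in the ball having that bond as diameter would have squared distances to the two ends with sum at most 6, whereas each is at least 4. These atoms are therefore not icosahedral, and $f=2/8$.

Their VPs are the Frank–Kasper polyhedra with twelve pentagons and two hexagons [14]. So $p=12$. ∎

**Theorem 1.** *A structure in the shell family is, with probability one, a congruent copy of $C$, $T_1$, $T_2$ or $A$. Its whole PCF is determined by $(z_5,z_6)$, which ranges over the quadrilateral with vertices $(0,0),(8,0),(6,6),(0,8)$. Also $z_8=12-z_5-z_6$.*

*Over all structures with this density and PCF, the values of $f$ are exactly those in the interval*

$$\max\Big(0,\ \frac{4-z_8}{16}\Big)\ \le\ f\ \le\ \frac{\min(z_5,z_6)}{24},\tag{1}$$

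*and $p=48f$. In particular, the PCF forces five-fold order if and only if $z_8<4$.*

*Proof.* The expected number of pairs with squared distance outside $D$ is zero, so Lemma 2 applies to almost every realization $X$. The density of $X$ is at most $1/8$ and has mean $1/8$. It therefore equals $1/8$ almost surely.

The vacancies $(X+4\Lambda)\setminus X$ form a stationary point process of zero density. This process is empty almost surely, which proves the first statement.

Next, classify residues up to signed permutations of the coordinates. Residues of one type contain vectors of the same lengths with the same multiplicities. So the PCF of each packing is one and the same affine function of its row in the table below. Each entry counts the ordered pairs of its residues whose difference has the given type, divided by 8.

| | $(2,0,0)$ | $(2,2,0)$ | $(2,2,2)$ | $(1,2,0)$ | $(1,1,2)$ |
|---|---|---|---|---|---|
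| $C$ | 3 | 3 | 1 | 0 | 0 |
| $T_1$ | 1 | 1 | 1 | 4 | 0 |
| $T_2$ | 2 | 1 | 0 | 0 | 4 |
| $A$ | 3/4 | 0 | 1/4 | 3 | 3 |

The five types have squared lengths $4,0,4,5,6$ modulo 8, so all four packings belong to the shell family. The rows also give an identity valid at every distance:

$$4g_A+2g_C=3g_{T_1}+3g_{T_2}.\tag{2}$$

(Combinations of subgroups representing a difference multiset also occur in the theory of formal duality [18].)

Let $w,w_0,w_1,w_2$ be the probabilities of $A,C,T_1,T_2$. The densities are equal, so these are also the fractions of atoms. Residues of types $(1,2,0)$, $(1,1,2)$ and $(2,2,0)$ contain $2,2$ and $4$ vectors of squared length $5,6$ and $8$ respectively. Therefore

$$z_5=6w+8w_1,\qquad z_6=6w+8w_2,\qquad z_8=12w_0+4w_1+4w_2 .$$

This gives the quadrilateral and $z_5+z_6+z_8=12$. Solving for the weights,

$$w_1=\frac{z_5-6w}{8},\qquad w_2=\frac{z_6-6w}{8},\qquad w_0=\frac{z_8-4+4w}{8}.$$

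All four weights are nonnegative exactly when

$$\max(0,\,1-z_8/4)\le w\le\min(z_5,z_6)/6 .$$

By (2), all such $w$ give the same PCF. Lemma 3 gives $f=w/4$ and $p=12w$, and (1) follows. ∎

The interval is widest at $z_5=z_6=z_8=4$. There the mixture $\frac23A+\frac13C$ has two thirds of its atoms in icosahedra, with $f=1/6$ and $p=8$. The mixture $\frac12T_1+\frac12T_2$ has the same density, contact distance and PCF, but no pentagonal face. Any reconstruction from these data misses $p$ by at least 4 for one of the two.

The decisive shell, $k=8$, is the diagonal of a square of touching atoms. Dzugutov [19] penalized this distance in a pair potential to promote icosahedral order. Within the shell family, (1) states exactly how far it must be depleted.

### 3.3 Data of finite range and accuracy

The lower bound does not need exact data. For an arbitrary structure and an integer $m$, define two quantities from its PCF.

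- $Z_8$ is the mean number of neighbours at a distance within $1/m$ of $\sqrt8$.
- $Z_{\rm off}$ is the mean number of neighbours at a distance that is at most $m$ and differs by more than $1/m$ from every $\sqrt k$, $k\in D$.

**Theorem 2.** *For all $d>0$ and $\varepsilon>0$ there is an $m$ such that every structure with no two atoms closer than $d$ satisfies*

$$f\ \ge\ \frac{4-Z_8}{16}-\varepsilon-m\big[Z_{\rm off}+\max(0,1-8\rho)\big].\tag{3}$$

*Proof.* Otherwise, for each $m$ choose a structure $P_m$ that violates (3). Since $f\ge0$, its square bracket is less than $1/(4m)$.

Configurations with separation at least $d$ form a compact space under local convergence. So a subsequence of the $P_m$ converges weakly to a stationary law $P$. Sums of continuous, compactly supported functions over atoms or over pairs are bounded and continuous on this space. Hence the densities converge, and the measures $N$ converge on such test functions.

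It follows that $P$ has density at least $1/8$ and that its PCF is supported on the shells. By Lemma 2 its density is exactly $1/8$. Since $Z_{\rm off}\to0$, we also have $Z_8\to z_8(P)$.

By Theorem 1, the icosahedral atoms of $P$ are those of copies of $A$. By Lemma 3, they survive small displacements. Count them with a nonnegative continuous weight of compact support. The Skorokhod representation and Fatou's lemma then give

$$\liminf f(P_m)\ge f(P)\ge\frac{4-z_8(P)}{16}.$$

This contradicts $f(P_m)<(4-Z_8)/16-\varepsilon$. ∎

Thus any density and PCF sufficiently close to a member of the family with $z_8<4$ prove that icosahedra are present, whatever the forces outside the core. The proof gives no numerical value for $m$.

### 3.4 Disordered structures

The mixtures above have long-range order, but the ambiguity does not depend on it. Fix a PCF $g$ of the shell family, and let $X_w$ be the isotropic mixture with this PCF and weight $w$ of $A$. Build a structure $Y_w$ as follows.

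1. Take a Poisson–Voronoi mosaic with mean cell volume $L^3$.
2. For each cell, take an independent copy of $X_w$ and dilate it by an independent factor $s$. The law of $s$ has a fixed continuous density supported in $[s_-,s_+]\subset(0,\infty)$.
3. Keep the atoms that lie in that cell at depth greater than $s_-$.

**Theorem 3.** *The structure $Y_w$ is isotropic and has no two atoms closer than $2s_-$. For every $L$, its density and PCF do not depend on $w$. The PCF is continuous and tends to 1 faster than any exponential. For $L>6s_-$,*

$$|f(Y_w)-w/4|\le\theta:=\frac{24s_+}{L-6s_-}.$$

*If $w=0$, the fraction of atoms with a pentagonal VP face is at most $\theta$.*

*Proof.* Isotropy and the separation follow from the construction.

Let $\eta$ be the probability that a given point lies at depth greater than $s_-$. Let $\gamma_1(r)$ and $\gamma_2(r)$ be the probabilities that two points at distance $r$ both do so, in the same cell and in different cells respectively. Independence of the cell contents gives

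$$\rho_Y=\frac{\eta}{8}\langle s^{-3}\rangle,\qquad
\eta^2g_Y(r)=\gamma_1(r)\,\frac{\langle s^{-6}g(r/s)\rangle}{\langle s^{-3}\rangle^2}+\gamma_2(r).$$

Neither expression involves $w$. The average over $s$ turns the shells into a locally finite sum of continuous functions, of at most polynomial growth.

If the two points share a cell, a ball of radius $r/2$ around one of them contains no nucleus. Hence $\gamma_1\le2\exp(-\pi r^3/6L^3)$.

Whether a point lies at depth greater than $s_-$ is decided by the nuclei within distance $h+2s_-$ of it, where $h$ is its distance to the nearest nucleus. The same empty-ball estimate therefore gives $\gamma_1+\gamma_2-\eta^2=O(e^{-cr^3})$ for some $c>0$. This proves the decay.

The mean surface area of a cell is $5.82\ldots L^2<6L^2$ [20]. In a convex cell, a layer of thickness $t$ in depth has volume at most $t$ times the surface area. So $\eta\ge1-6s_-/L$, and the fraction of retained atoms at depth at most $s_-+4s_+$ is at most $\theta$.

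Each of $C,T_1,T_2$ has a basis with Gram–Schmidt lengths $2,2,2$, and hence covering radius at most $\sqrt3$. Their VPs are thus determined by the atoms within distance 4. The arguments of Lemma 3 that decide whether an atom of $A$ is icosahedral also use only this range.

So every deeper atom is icosahedral exactly when it is so in its infinite packing. In a lattice grain it also keeps its VP. Both estimates follow. ∎

### 3.5 Effective pair potentials

We now turn to equilibrium models of the kind produced by inverse methods. Let the pair potential be infinite for $r<d$, bounded for $r\ge d$, and zero for $r>r_c$. Fix $R\ge d$. Let $f_R$ count only those icosahedral atoms whose VP lies in the open ball of radius $R$ around the atom. This property depends only on the atoms within distance $2R$.

**Theorem 4.** *Let $P$ be a stationary Gibbs state of such a potential, at any positive temperature and activity. There are structures $P_\pm$ that have exactly the same correlation functions of orders $1,\dots,12$ as $P$, at all distances, and satisfy*

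$$f_R(P_-)<f_R(P)<f_R(P_+).$$

*Proof.* We combine the classical parity construction of limited independence with a cell-by-cell replacement, as in [10].

A centred regular icosahedron with radial bonds $1.1d$ has $Tr<0.002$, and its central VP has circumradius below $0.7d$. Choose small disjoint balls $B_1,\dots,B_{13}$ around its atoms. They can be taken so small that any choice of one point in each ball respects the hard core and gives a centre counted by $f_R$.

Enclose the balls in a cube whose boundary is farther than $2R$ from them. For $I\subset\{1,\dots,13\}$, let $\mu_I$ be the law with one uniform point in each $B_i$, $i\in I$, and no other point in the cube. Put

$$\nu=\sum_I(-1)^{13-|I|}\mu_I .$$

For any $J$ with $|J|\le12$, the signs of the sets $I\supset J$ sum to zero. So $\nu$ has zero total mass, and its correlation functions of orders up to 12 vanish.

Repeat the cube periodically, with gaps larger than $r_c+4R$. Given the atoms outside all cubes, the contents of the cubes are independent under $P$. Let $K$ be the conditional law in one cube.

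The hard core and the bounded potential bound the conditional partition function, and the energies of the configurations in $\mu_I$, uniformly in the exterior. Hence $K\ge\kappa\sum_I\mu_I$ for a constant $\kappa>0$. Thus $K\pm\kappa\nu$ are probability laws.

Use $K+\kappa\nu$ independently in every cube to define $P_+$, and $K-\kappa\nu$ to define $P_-$. Correlation functions up to order 12 are built from those of the individual cubes up to that order, so they are unchanged.

Whether an atom is counted by $f_R$ depends on the contents of at most one cube. Atoms outside a cube contribute equally under all its $\mu_I$, so their contributions cancel in $\nu$. Inside the cube, $\mu_I$ gives one counted atom when $|I|=13$ and none otherwise.

The mean count therefore changes by $\pm\kappa$ per cube. Averaging over translations of the array makes $P_\pm$ stationary. ∎

The value found in a pair-potential model thus always lies strictly inside the range allowed by its own PCF. The constant $\kappa$ given by this proof is very small.

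### 3.6 Thermal motion and Van Hove function

Let the atoms move about their sites by independent copies of an isotropic process $u(t)$, independent of the sites. The self part of the Van Hove function is the law of $u(t)-u(0)$. The distinct part is $\rho g$ convolved with the law of $u(t)-u'(0)$, where $u'$ is an independent copy of $u$. In this model, neither elastic nor inelastic scattering separates the structures that share a PCF in Theorem 1 or Theorem 3.

Conversely, suppose the displacements are Gaussian with known variance. The Fourier transform of a Gaussian has no zeros, so the broadened PCF determines the PCF of the sites. Hence (1) remains the exact range for the site structure at any amplitude of thermal broadening.

## 4 Conclusions

The step from diffraction data to five-fold order, made in [4] through one fitted model, has been carried out here over all possible structures for a two-parameter family of PCFs. The answer is the interval (1), and every value in it is attained.

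With fewer than four neighbours at $\sqrt2$ times the contact distance, the data prove that icosahedra are present. This conclusion needs no model of the forces and tolerates small errors. With four or more, the same data also fit a structure with no pentagonal face.

These results do not contradict the clusters reported for nickel in [2–4]. They show that agreement with the PCF cannot in general establish the amount of five-fold order, and that some PCFs nevertheless force a definite amount. Finding the corresponding interval for the measured PCF of liquid nickel remains open.
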